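\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newenvironment{psmallmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Unirationality of the moduli spaces of K3 surfaces with finite automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exactly $118$ lattices of rank at least three occur as Picard lattices of complex projective K3 surfaces with finite automorphism group. We prove that the moduli space of lattice-polarized K3 surfaces is unirational for every one of them. No unirational parametrization was known in $55$ of these cases.
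\end{abstract}

\maketitle

\section{Introduction}

Whether a complex projective K3 surface has finitely many automorphisms depends only on its Picard lattice $S$. Nikulin \cite{N2,N3} and Vinberg \cite{V} found all such lattices of rank $\rho\ge 3$, and there are $118$ of them. Each determines an orthogonal modular variety $\cM_S$ of dimension $20-\rho$, the moduli space of $S$-polarized K3 surfaces. Ma \cite{Ma} proved that the moduli spaces of $2$-elementary K3 surfaces are unirational. Roulleau \cite{R} and Artebani, Correa Deisler and Roulleau \cite{ACR} described projective models for all $118$ families and deduced unirationality for many of them. Barros \cite{Ba} lists $55$ families for which no unirational parametrization was known, and shows that almost all of these are uniruled.

In this paper we settle all of the remaining cases.

\begin{theorem}\label{th:main}
Let $S$ be the Picard lattice of a complex projective K3 surface with finite automorphism group and Picard number at least three. Then $\cM_S$ is unirational.
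\end{theorem}

Here $\cM_S$ is the quotient of the period domain by the discriminant kernel, so the marking of $S$ is part of the data. The theorem therefore also holds for any coarser version of the moduli problem. By \cite{AHL} it covers exactly the K3 surfaces with $\rho\ge3$ whose Cox ring is finitely generated. The statement is false for $\rho=1$, where almost all of the moduli spaces are of general type \cite{GHS}.

Our proof includes the known cases. It suffices to treat a finite-index sublattice of each $S$, and Table \ref{tab:models} shows the models that we use. In most cases we first construct a union of rational curves and then find the surface by solving linear equations. This strategy was applied to elliptic K3 surfaces by Fortuna, Hoff and Mezzedimi \cite{FHM}.

\begin{table}[htbp]
\caption{Models used in the proof.}\label{tab:models}
\renewcommand\arraystretch{1.1}
\begin{tabular}{llc}
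Lattices & Model & Section\\ \hline
$2$-elementary & double planes branched over nodal sextics & 3.1\\
$U\oplus(\text{root lattice})$ & Weierstrass equations & 3.2\\
those in Table \ref{tab:main} & complete intersections through rational curves & 3.3\\
$U(10)\oplus A_1$ & linear sections of the spinor tenfold & 4.1\\
$U(12)\oplus A_1$ & pencils on a quadric threefold & 4.2\\ \hline
\end{tabular}
\end{table}

The hardest case is $U(12)\oplus A_1$. Its moduli space is covered by two families of rational curves. We find a Noether--Lefschetz locus of codimension two from which these curves sweep out the whole space, and we parametrize that locus using a different polarization of its surfaces.

\section{Background}

\subsection{Lattices and modular varieties}

Root lattices are negative definite, and a \emph{root} is a vector of square $-2$. Let $S$ be an even lattice of signature $(1,\rho-1)$, primitively embedded in the K3 lattice with orthogonal complement $T$. Let $\mathcal D(T)$ be a component of the period domain and let $\widetilde{\mathrm O}^+(T)$ be the group of isometries that preserve $\mathcal D(T)$ and act trivially on the discriminant group. We set
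$$\cM_S=\widetilde{\mathrm O}^+(T)\backslash\mathcal D(T).$$
The other component gives the complex conjugate variety, so the choice does not affect unirationality. A very general point represents a K3 surface with Picard lattice $S$.

Let $\ell$ be the minimal number of generators of the discriminant group. By \cite{N1}, an even indefinite lattice of rank at least $\ell+2$ is determined by its signature and discriminant form. Moreover, if $\rho+\ell\le20$ then $S$ has a primitive embedding, and $T$ does not depend on it. This inequality holds for all $118$ lattices.

Suppose a smooth projective family of K3 surfaces over a smooth irreducible variety $B$ carries divisors whose classes have primitive closure $S$. The monodromy then fixes $S$ pointwise, and the period map $B\to\cM_S$ is a morphism by Borel's theorem \cite{Bo}. We call the family \emph{complete} if this morphism is dominant. Our goal is to find complete families over unirational bases.

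The following reduction was used for $2$-elementary lattices by Kond\=o \cite{K} and Ma \cite{Ma}.

\begin{lemma}\label{lem:over}
Suppose $S$ satisfies $\rho+\ell\le20$ and $S'\subseteq S$ has finite index. If $\cM_{S'}$ is unirational for some primitive embedding of $S'$, then $\cM_S$ is unirational.
\end{lemma}
\begin{proof}
Let $T'$ be the complement of $S'$. The isotropic subgroup $S/S'$ of the discriminant group of $S'$ corresponds to an overlattice of $T'$. This overlattice has the signature and discriminant form of $T$, so it is isometric to $T$. The inclusion $\widetilde{\mathrm O}^+(T')\subseteq\widetilde{\mathrm O}^+(T)$ gives a surjection of the quotients.
\end{proof}

\subsection{The lattices of Nikulin and Vinberg}

We recall the classification \cite{N2,N3,V}; see also \cite[Theorem 5.1.5.3]{ADHL} and \cite{R}.

\emph{Rank three.} Write $U\oplus A_1$ as $\ZZ^3$ with $(a,b,c)^2=2(ac-b^2)$. In these coordinates Nikulin's basis is $(1,0,-1)$, $(0,1,0)$, $(0,-1,1)$. Twenty of the lattices are $S'_{4,1,2}=\{a\equiv2c \bmod 4\}$ and
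\begin{align*}
S_{k,1,1}&=\{k\mid a\}\cong U(k)\oplus A_1,& k&=4,5,6,7,8,10,12,\\
S_{1,k,1}&=\{k\mid a+b+c\},& k&=2,3,4,5,6,9,\\
S_{1,1,k}&=\{k\mid a+c\},& k&=1,2,3,4,6,8.
\end{align*}
The other six are $\la6\oplus2A_1$, the lattices $\la n\oplus A_2$ for $n=4,12,36$, and the lattices $S_4,S_6$ below.

\emph{Rank four.} The lattices are $\la8\oplus3A_1$, $\la4\oplus\la{-4}\oplus A_2$, $\la4\oplus A_3$, $\begin{psmallmatrix}0&3\\3&-2\end{psmallmatrix}\oplus A_2$, the lattices $U(k)\oplus2A_1$ for $k\le4$ and $U(k)\oplus A_2$ for $k\mid6$, and $V_{13},V_{14}$. The four named lattices have the following Gram matrices in a basis $f_1,f_2,\dots$:
$$S_4=\begin{psmallmatrix}6&0&-1\\0&-2&1\\-1&1&-2\end{psmallmatrix},\quad
S_6=\begin{psmallmatrix}14&0&-1\\0&-2&1\\-1&1&-2\end{psmallmatrix},\quad
V_{13}=\begin{psmallmatrix}2&-1&-1&-1\\-1&-2&0&0\\-1&0&-2&0\\-1&0&0&-2\end{psmallmatrix},\quad
V_{14}=\begin{psmallmatrix}12&-2&0&0\\-2&-2&-1&0\\0&-1&-2&-1\\0&0&-1&-2\end{psmallmatrix}.$$

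\emph{Rank at least five.} Each of these $78$ lattices is of one of three kinds:
\begin{itemize}
\item[(A)] a $2$-elementary lattice other than $U\oplus E_8(2)$, with $\rho+\ell\le18$ or $(\rho,\ell)=(19,1)$;
\item[(B)] $U\oplus R$, where $R$ is a root lattice of rank at most $7$ that is not $2$-elementary, or $R$ is one of $A_2\oplus E_6$, $A_2\oplus E_8$, $A_3\oplus E_8$;
\item[(C)] $\la n\oplus D_4$ for $n=4,8,16$, or one of $\la6\oplus2A_2$, $U(3)\oplus2A_2$, $U(4)\oplus3A_1$, $U(4)\oplus D_4$.
\end{itemize}

\subsection{Curves on K3 surfaces}

Let $H$ be a primitive nef class of square $h>0$ on a K3 surface $X$, and write $\deg v=v\cdot H$. For $v=nH+x$ we have
\begin{equation}\label{eq:norm}
v^2=\frac{(\deg v)^2}{h}-N(x),\qquad N(x):=\frac{(\deg x)^2}{h}-x^2,\qquad \deg v\equiv\deg x \bmod h.
\end{equation}
Suppose $h\le8$ and no isotropic class has degree in $(0,h/2]$. By Saint-Donat \cite{SD}, $H$ is base point free and its projective model is a sextic in $\PP(1,1,1,3)$, a quartic in $\PP^3$, or a complete intersection of type $(2,3)$ or $(2,2,2)$. Only the roots of degree zero are contracted. If $h=6$ and $H$ is ample then the quadric containing $X$ is smooth, because a plane on it would cut out an isotropic class of degree three.

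\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(i)] Let $\delta$ be an effective root that is not the class of a smooth rational curve. Then $\delta=\delta'+aC$, where $C$ is a smooth rational curve, $a=-\delta\cdot C\ge1$ and $\delta'$ is an effective root. Some effective root $v$ with $\deg v\le\frac12\deg\delta$ satisfies $v\cdot\delta<0$.
\item[(ii)] We have $H^1(X,D)=0$ if $D$ is the class of a reduced connected curve, or if $D$ is a non-effective class with $D^2=-4$ and $\deg D>0$.
\item[(iii)] If $H$ is base point free, $\deg D>0$ and $H^1(X,D)=0$, then $H^1(X,D+H)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Some component $C$ meets $\delta$ negatively, and the reflection in $C$ permutes the other effective roots. If $a\ge2$ take $v=C$. If $a=1$ take whichever of $C,\delta'$ has smaller degree. Part (ii) follows from Serre duality and Riemann--Roch. For (iii), restrict to a smooth member of $|H|$.
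\end{proof}

We will not need to know that our curves meet transversally, because of the next lemma.

\begin{lemma}\label{lem:nodal}
Let $Z$ be a reduced union of smooth rational curves on a smooth surface. There is a flat deformation of $Z$ over a disc in which the components and the lengths of their pairwise intersections persist, and whose general fibre is nodal.
\end{lemma}
\begin{proof}
Near a singular point write $Z$ as $\prod g_i(z)=0$ with $z\in\mathbb C^2$, and deform this to $\prod g_i(z-tv_i)=0$ for general vectors $v_i$. Deformations of the singularities of a reduced curve always extend to the whole curve.
\end{proof}

\subsection{A criterion for unirationality}

\begin{theorem}\label{th:crit}
Suppose $\Pic(X)=S$ and that an ample class $H$ realizes $X$ as one of the four complete intersections above. Let $Z=C_1+\dots+C_k$ be a sum of distinct smooth rational curves that span $S\otimes\mathbb Q$ together with $H$. Assume that
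\begin{itemize}
\item[(i)] either $H^1(Z,\cO_Z(H))=0$, or $Z-H$ is the class of a smooth rational curve $R\not\subset Z$;
\item[(ii)] $H^1(X,dH-Z)=0$ whenever $d$ is the degree of one of the equations of $X$.
\end{itemize}
Then $\cM_S$ is unirational.

The conclusion also holds if $H$ maps $X$ onto a quartic with a single node, whose exceptional curve $e$ is disjoint from $Z$. In this case we require that $H,e,C_1,\dots,C_k$ span $S\otimes\mathbb Q$, and (ii) is replaced by $H^1(X,4H-2e-Z)=0$.
\end{theorem}
\begin{proof}
Let $\PP$ be the ambient space and $L=\cO_Z(H)$. The space $H^1(Z,L^j)$ is dual to $H^0(X,Z-jH)$ for $j\ge1$, so it vanishes for $j\ge2$. In the second case of (i) we have $L=\omega_Z(-R|_Z)$ and $h^1(L)=1$. By (ii) the maps $H^0(\PP,\cO(d))\to H^0(Z,L^d)$ are surjective.

Let $B$ parametrize the following successive choices.
\begin{enumerate}
\item Distinct points on $k$ copies of $\PP^1$. They are glued to a nodal curve $Z'$ whose components meet $C_i\cdot C_j$ times.
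\item A line bundle $L'$ on $Z'$ with the multidegree of $L$. In the first case it is given by gluing constants. In the second it is $\omega_{Z'}(-D)$ for a choice of smooth points $D$. We require $h^1(L'^j)=h^1(L^j)$ for $1\le j\le6$, which are the least possible values.
\item Sections of $L'$, and one of $L'^3$ if $h=2$, that embed $Z'$ in the smooth locus of $\PP$. We require the maps $H^0(\PP,\cO(d))\to H^0(Z',L'^d)$ to be surjective.
\item Equations of a smooth complete intersection containing $Z'$.
\end{enumerate}
All of the requirements are open. Thus $B$ is an open subset of a tower of vector bundles over a rational variety.

Apply Lemma \ref{lem:nodal} to $Z$ in the first case and to $Z+R$ in the second. Extend $L$ over the resulting family $Z_t$, arbitrarily in the first case and as $\omega_{Z_t}(-R_t\cap Z_t)$ in the second. The numbers $h^1(L_t^j)$ are constant for small $t$, so the embedding $Z\subset\PP$ extends. By surjectivity the equations of $X$ also extend. We obtain deformations $X_t\supset Z_t$ of $X$, and these belong to the family over $B$ for small $t\ne0$.

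In any small deformation of such an $X_t$ in which $S$ stays algebraic, the embedding and the smooth rational curves deform along with the surface, and all of the open conditions persist. Hence the image of $B$ contains an open subset of $\cM_S$, and the family is complete.

In the nodal case we also choose a point $p\notin Z'$ and ask for a quartic whose only singularity is a node at $p$. The modified hypothesis says that $Z$ and the first-order neighborhood of the node impose independent conditions on quartics. The rest of the argument is unchanged.
\end{proof}

\section{Double covers and complete intersections}

In this section we prove Theorem \ref{th:main} for all lattices except $S_{5,1,1}$, $S_{10,1,1}$ and $S_{12,1,1}$.

\subsection{Two-elementary lattices}

This case is essentially contained in \cite{Ma}. We give a short proof that keeps track of the marking.

\begin{prop}\label{prop:A}
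The space $\cM_S$ is unirational for every lattice of type (A).
\end{prop}
\begin{proof}
For $\rho=17,18,19$ the lattice $T$ is $2U\oplus A_1$, $2U$ or $U\oplus\la2$. Then $\cM_S$ is the Siegel modular threefold, the symmetric square of the $j$-line, or the $j$-line, and these are rational.

For $\rho\le16$ we use the following facts from \cite{N2}. A hyperbolic $2$-elementary lattice is determined by $\rho$, $\ell$ and a parity $\delta\in\{0,1\}$. The double plane branched over a sextic with $\rho-1$ nodes has a $2$-elementary invariant lattice $S'$ of rank $\rho$. For the sextics below it has $\delta=1$ and $\ell=22-\rho-2g$, where $g$ is the largest geometric genus of a component.
\[\begin{array}{clc@{\qquad}clc}
\rho&\text{sextic}&\ell&\rho&\text{sextic}&\ell\\ \hline
\le9&\text{irreducible}&\rho&13&\text{cubic, three lines}&7\\
10&\text{one-nodal quartic, conic}&8&14&\text{two conics, two lines}&8\\
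11&\text{one-nodal quartic, two lines}&7&15&\text{conic, four lines}&7\\
12&\text{cubic, conic, line}&8&16&\text{six lines}&6
\end{array}\]
Each family has $20-\rho$ moduli, so it is complete by the Torelli theorem.

Each family is also unirational with its nodes ordered. For $\rho\le9$ we choose the nodes first. Otherwise we choose the lines and conics one at a time, through chosen points of the earlier ones. The cubic or quartic is then found by linear conditions at further chosen points. If all but one of the intersection points of two components have been chosen, then the last one is a rational function of the data. For $\rho=14$, take the two conics through four points and let each line join a point of one conic to a point of the other.

Finally, $\ell(S')-\ell(S)=2m$ for some $m\ge0$, and $\delta(S)=1$ if $m=0$. The discriminant form of $S'$ is therefore that of $S$ plus $m$ copies of $\la{\frac12}\oplus\la{-\frac12}$. So $S$ is an overlattice of $S'$ and Lemma \ref{lem:over} applies.
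\end{proof}

\subsection{Elliptic surfaces}

\begin{prop}\label{prop:B}
The space $\cM_S$ is unirational for every lattice of type (B).
\end{prop}
\begin{proof}
There are finite-index inclusions
$$2kA_1\subset D_{2k},\quad A_3\oplus(2k-2)A_1\subset D_{2k+1},\quad 3A_2\subset E_6,\quad A_8\subset E_8.$$
By Lemma \ref{lem:over} we may therefore assume that $R=\bigoplus A_{n_i-1}$ with $\sum n_i\le13$.

A surface with Picard lattice $U\oplus R$ has a Weierstrass model
$$y^2=f(x,t)=x^3+a_2(t)x^2+a_4(t)x+a_6(t),\qquad \deg a_j\le2j,$$
whose singularities are points of type $A_{n_i-1}$ over distinct values $t_i\in\mathbb C$. Fix $i$ and write $n=n_i$, $k=\lfloor n/2\rfloor$ and $\tau=t-t_i$. There are constants $s,\sigma$ and a polynomial $\xi(t)$ of degree less than $n$ such that $f(\xi+u,t)=u^3+\alpha u^2+\beta u+\gamma$ satisfies
\begin{equation}\label{eq:tate}
\alpha\equiv s^2\bmod\tau\ \ (\text{if } n\ge3),\qquad \beta\equiv2s\sigma\tau^k\bmod\tau^{n-k},\qquad \gamma\equiv\sigma^2\tau^{2k}\bmod\tau^n.
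\end{equation}
For a fibre of type $\mathrm I_n$, take $\sigma=0$ and let $\xi$ approximate the critical point of $f$. For types III and IV, use $\xi$ to remove the quadratic term.

Now regard all of the $t_i,\xi_i,s_i,\sigma_i$ as parameters. The congruences \eqref{eq:tate} prescribe jets of $a_2$, then of $a_4$, then of $a_6$. Their total lengths are at most $4$, $8$ and $13$, while these polynomials have $5$, $9$ and $13$ coefficients. So the solutions form an affine bundle over a rational variety.

The congruences force a singularity of type $A_{n_i-1}$ or worse over $t_i$. Hence the surfaces with exactly the required singularities form an open subset $B$, and over $B$ they can be resolved simultaneously. For $n\ge3$ the two planes in the tangent cone are defined over $B$: they are $y=\pm(su+\sigma\tau)$ if $n=3$ and $y=\pm su$ if $n\ge4$. The monodromy therefore fixes every exceptional curve. The family is complete because it contains every surface with Picard lattice $U\oplus R$.
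\end{proof}

\subsection{Lattices given by weighted diagrams}

Each row of Table \ref{tab:main} specifies a class $H\in S$ of square $h$ and $\rho-1$ roots. The roots form a finite or affine Dynkin diagram $\Delta$, and their degrees are shown in parentheses. For $D_4$ and $\widetilde D_4$ the central vertex is listed first.

In the lower part of the table $S=P\oplus R$ with $R$ a root lattice. There $H=p+w$, where $p\in P$ is listed and $w\in R$ is determined by the degrees of the simple roots of $R$. If $P$ has rank one then $g$ is its generator, and $\Delta$ consists of the simple roots. If $P$ has rank two then $F,G$ is its given basis, except that $F=g+g'$ for $P=\la4\oplus\la{-4}$ with basis $g,g'$. In rank two we add the root $F-\theta$ to $\Delta$, where $\theta$ is the highest root of the first component of $R$, and we list its degree last in that component.

\begin{table}[htbp]
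\caption{Polarizations and diagrams.}\label{tab:main}
\renewcommand\arraystretch{1.15}
\[\begin{array}{lllcl}
S&H&\text{roots}&h&\Delta\\ \hline
S_{k,1,1},\ k=6,7,8&(k,2,1)&(k,1,0),\,(0,-1,0)&2k-8&\widetilde A_1(k-4,4)\\
S_{1,4,1}&(1,1,2)&(1,0,-1),\,(0,-1,1)&2&A_2(1,3)\\
S_{1,5,1}&(2,3,5)&(4,5,6),\,(1,0,-1)&2&\widetilde A_1(2,3)\\
S_{1,6,1}&(1,1,4)&(1,0,-1),\,(0,-1,1)&6&A_2(3,3)\\
S_{1,9,1}&(1,2,6)&(2,3,4),\,(1,0,-1)&4&\widetilde A_1(4,5)\\
S_{1,1,6}&(1,2,5)&(0,1,6),\,(0,-1,0)&2&\widetilde A_1(2,4)\\
S_{1,1,8}&(1,2,7)&(0,1,8),\,(0,-1,0)&6&\widetilde A_1(4,4)\\
S_4&f_1-2f_2-2f_3&f_2,\,f_3&2&A_2(2,1)\\
S_6&f_1-3f_2-3f_3&f_2,\,f_3&2&A_2(3,2)\\
V_{13}&f_1&-f_2,\,-f_3,\,-f_4&2&3A_1(1)\\
V_{14}&f_1+f_2-2f_3+2f_4&-f_2,\,f_3,\,-f_4&2&A_3(2,1,2)\\ \hline
\la6\oplus2A_1&p=g&&2&2A_1(2)\\
\la{12}\oplus A_2&p=g&&4&A_2(2,2)\\
\la{36}\oplus A_2&p=g&&4&A_2(4,4)\\
\la8\oplus3A_1&p=g&&4&2A_1(2)+A_1(0)\\
\la4\oplus A_3&p=2g&&2&A_3(1,1,3)\\
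\la8\oplus D_4&p=2g&&2&D_4(1;1,1,3)\\
\la{16}\oplus D_4&p=g&&2&D_4(1;1,1,1)\\
\la6\oplus2A_2&p=g&&2&2A_2(1,1)\\
\la4\oplus\la{-4}\oplus A_2&p=g&&2&\widetilde A_2(1,1,2)\\
\begin{psmallmatrix}0&3\\3&-2\end{psmallmatrix}\oplus A_2&p=F+G&&2&\widetilde A_2(1,1,1)\\
U(3)\oplus2A_1&p=F+G&&2&\widetilde A_1(2,1)+A_1(2)\\
U(3)\oplus2A_2&p=F+G&&2&\widetilde A_2(1,1,1)+A_2(1,1)\\
U(4)\oplus2A_1&p=F+G&&4&\widetilde A_1(2,2)+A_1(2)\\
U(4)\oplus3A_1&p=F+G&&4&\widetilde A_1(2,2)+A_1(2)+A_1(0)\\
U(4)\oplus D_4&p=2F+2G&&6&\widetilde D_4(2;1,1,1,1)\\
U(6)\oplus A_2&p=F+G&&4&\widetilde A_2(2,2,2)\\ \hline
\end{array}\]
\end{table}

By Lemma \ref{lem:over} we may replace $S$ by the sublattice spanned by $H$ and $\Delta$. Let $X$ be a surface with this Picard lattice on which $H$ is nef. Denote the roots of positive degree in $\Delta$ by $C_1,C_2,\dots$. Two rows also have a root $e$ of degree zero, which we take to be effective.

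The lattice $\ZZ\Delta$ is negative semidefinite. If $\Delta$ has an affine component, let $F$ be the positive generator of the radical and put $f=\deg F$. In every such row $f\ge h/2+2$, and the highest root of each finite component has degree less than $f$. It follows that $\pm e$ are the only roots of degree zero in $\ZZ\Delta$, and that the $C_i$ are simple roots for the ordering by degree.

\begin{lemma}\label{lem:diagram}
Let $v\ne0$ be a class with $v^2\ge-2$ and $0\le\deg v\le h/2$. Then $v$ is a root of $\ZZ\Delta$, or $v=H-x$ for a root $x\in\ZZ\Delta$ of degree $h/2$. Moreover each $C_i$ is a smooth rational curve.
\end{lemma}
\begin{proof}
Write $v=nH+x$ with $x\in\ZZ\Delta$. By \eqref{eq:norm} we have $|\deg x|\ge\deg v$, and so $v^2\le x^2$. If $x$ is a root then $|\deg x|=\deg v$, which gives the two cases in the statement. Otherwise $x$ lies in the radical and $v^2=n(2\deg v-nh)$. This is at least $-2$ only if $|n|\le1$ and $|\deg x|\le h/2+1$. Since $f\ge h/2+2$ we get $x=0$, and then $v=0$.

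Suppose $\deg C_i\le h+1$. By Lemma \ref{lem:basic}(i) it is enough to test $C_i$ against the classes just found. A positive root of smaller degree does not involve the simple root $C_i$, so it meets $C_i$ nonnegatively. The class $H-x$ matters only if $\deg C_i\ge2$, and then $(H-x)\cdot C_i\ge\deg C_i-2\ge0$.

The only other curve is the one of degree four for $S_{1,1,6}$. All intersection numbers in this lattice are even, so a reducible root has degree at least six by Lemma \ref{lem:basic}(i).
\end{proof}

In particular $H$ realizes $X$ as a smooth complete intersection, or as a quartic with one node in the two rows containing $e$.

\begin{prop}\label{prop:table}
The space $\cM_S$ is unirational for every lattice in Table \ref{tab:main}.
\end{prop}
\begin{proof}
We apply Theorem \ref{th:crit}. By Lemma \ref{lem:basic}(iii) it suffices to check condition (ii) for the lowest degree of an equation, which is $d=6,4,2,2$ for $h=2,4,6,8$. Except in case (e) we take $Z=\sum C_i$. Its connected components are trees or reduced Kodaira fibres, so $H^1(Z,\cO_Z(H))=0$.

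(a) Suppose $H$ is ample and $h/2$ divides all degrees. This covers every row not treated below. The isometry $v\mapsto v^*=(2\deg v/h)H-v$ fixes $H$, so it permutes the smooth rational curves. We have
$$dH-Z=Z^*+mH,\qquad m=d-2\deg Z/h.$$
In each row either $m>0$, or $m=0$ and $Z$ is connected. So $dH-Z$ is the class of a reduced connected curve.

(b) In the two nodal rows the classes $C_i^*=H-C_i$ are again smooth conics, and $H-e$ is base point free. For $\la8\oplus3A_1$ we have $4H-2e-Z=Z^*+2(H-e)$. For $U(4)\oplus3A_1$ we have
$$4H-2e-Z=\delta+C_3^*+(H-e),\qquad \delta=2H-F-e.$$
The root $\delta$ has degree four. For every root $x\in\ZZ\Delta$ of degree two, its products with $e$, $x$ and $H-x$ are $2$, $4$ and $0$. So $\delta$ is irreducible, and in both rows we obtain a reduced connected curve.

(c) For $S_{7,1,1}$ every curve has degree at least three. The class $2H-Z$ has degree five and square $-4$, so it is not effective.

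(d) For $U(4)\oplus D_4$ the class $2H-Z$ is a root of degree six. It meets the conic $C_1$ twice and each line $C_j$ three times. A root $x\in\ZZ\Delta$ of degree three has the form $C_1+C_j$, so $(2H-Z)\cdot(H-x)=1$. Hence $2H-Z$ is irreducible.

(e) For $S_{1,9,1}$ and $S_{1,1,8}$ every nonzero $x\in\ZZ\Delta$ has $N(x)\ge2+16/h$. Indeed, $x$ is a root with $|\deg x|\ge4$, or a multiple of $F$, or satisfies $x^2\le-8$. By \eqref{eq:norm} every curve has degree at least four, so effective divisors of degree less than eight are reduced and irreducible. In particular the root $C'=H+C_2-C_1$ is a smooth rational curve. We take $Z=C_1+C'$, which satisfies (i) with $R=C_2$. For $S_{1,9,1}$ the class $4H-Z=3H-C_2$ has square $4$ and degree $7$, so it is an irreducible curve. For $S_{1,1,8}$ the class $2H-Z=H-C_2$ has square $-4$ and degree $2$, so it is not effective.
\end{proof}

Apart from $S_{5,1,1}$, $S_{10,1,1}$ and $S_{12,1,1}$, every lattice of rank three or four or of type (C) contains a lattice of Table \ref{tab:main} with finite index. For $S'_{4,1,2}$ use the copy of $U(8)\oplus A_1$ spanned by $(4,0,0)$, $(0,0,2)$ and $(0,1,0)$. The other inclusions are immediate from the definitions.

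\section{The two lattices of largest discriminant}

Since $S_{10,1,1}\subset S_{5,1,1}$, Theorems \ref{th:200} and \ref{th:288} below complete the proof of Theorem \ref{th:main}.

\subsection{Discriminant $200$}

We use the spinor tenfold $\Sigma\subset\PP^{15}$; see \cite{Mu1} for the following facts. It is arithmetically Cohen--Macaulay and is cut out by a ten-dimensional space $I$ of quadrics. These satisfy a quadratic relation $q\in\Sym^2I$, which is a nondegenerate form on $I^*$. Their differentials embed the twisted normal bundle $\Lambda=N_\Sigma(-2)$ in $I^*\otimes\cO$. The map $p\mapsto\Lambda_p$ identifies $\Sigma$ with one family of Lagrangian subspaces of $I^*$. Moreover $\det\Lambda=\cO(-2)$ and $T_\Sigma=\wedge^2\Lambda^*$.

By Mukai's theorem \cite{Mu2}, a polarized K3 surface $(X,H)$ of degree $12$ is a linear section $\Sigma\cap\PP^7$ provided that $h^0(D)h^0(H-D)<8$ for all $D\ne0,H$.

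\begin{theorem}\label{th:200}
The space $\cM_S$ is unirational for $S=U(10)\oplus A_1$.
\end{theorem}
\begin{proof}
Let $\Pic(X)=S_{10,1,1}$, with $H=(10,2,1)$ nef, and put $A=(10,1,0)$, $A'=H-A$ and $C=(0,-1,0)$. These are roots of degrees $6,6,4$, and
$$H^2=12,\qquad A\cdot A'=8,\qquad A\cdot C=A'\cdot C=2.$$
The proof of Lemma \ref{lem:diagram} applies to the diagram $\widetilde A_1(6,4)$ formed by $A$ and $C$. It shows that $H$ is ample and that the only curves of degree at most six are the smooth rational curves $A,A',C$. Every moving divisor therefore has degree at least seven, and Mukai's condition holds. So $X=\Sigma\cap\PP^7$, and $Z=A+A'$ is a section $\Sigma\cap\PP^6$.

\emph{Step 1: the position of $C$ in $\Sigma$.} The class $E=H-C$ has square two and degree eight. It has no fixed part for reasons of degree, so it is base point free and $H^1(E)=0$. Thus $C$ is a rational normal quartic in a $\PP^4$. We have $H^1(H-E)=0$. Also $H^2(H-2E)=0$, because $2E-H$ has degree four and square $-12$. The Koszul complex of $|E|$ now shows that $H^0(H)\otimes H^0(E)\to H^0(2H-C)$ is surjective. Consequently $I$ surjects onto the six-dimensional space of quadrics of $\PP^4$ through $C$. Let $W\subset I^*$ be the dual subspace.

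These six quadrics are the minors of a $2\times4$ Hankel matrix, and their only quadratic relation is the Pl\"ucker relation. So $q|_W$ is nondegenerate or zero. It is not zero since $\dim W>5$. The bundle $\Lambda|_C$ contains $N_{C/\PP^4}\otimes\cO(-2H)=\cO_{\PP^1}(-2)^3$, which is Lagrangian in $W$. Hence $\Lambda|_C$ is the sum of this bundle and a Lagrangian subbundle of $W^\perp\otimes\cO$ of degree $-2$.

A family of Lagrangians of $W$ is a $\PP^3$, and one of $W^\perp$ is a $\PP^1$. We have shown that $C$ is a curve of bidegree $(3,1)$ in $\PP^3\times\PP^1\subset\Sigma$. Its projection to $\PP^3$ is $\mathrm{SL}_2$-equivariant, so it is a twisted cubic. It follows that $\Lambda^*|_C=\cO(2)^3\oplus\cO(1)^2$ and
\begin{equation}\label{eq:normal}
N_{C/\Sigma}=\cO_{\PP^1}(4)^3\oplus\cO_{\PP^1}(3)^6.
\end{equation}
Any four distinct points $p_i\in C$ are independent in $\PP^3$. Writing $W=\wedge^2\mathbb C^4$, we see that the six lines $\Lambda_{p_i}\cap\Lambda_{p_j}$ span $W$.

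\emph{Step 2: $Z$ determines its embedding in $\Sigma$.} We follow Mukai's argument for smooth curves \cite{Mu1}. The curve $Z\subset\PP^6$ is canonically embedded, $I$ is its space of quadrics, and $\Lambda|_Z=N_{Z/\PP^6}(-2)$. It remains to recover $q$. By Bott's theorem $H^0(\Sigma,\Sym^2\Lambda^*)=\Sym^2I/\mathbb Cq$. For $1\le i\le9$ the bundle $\Sym^2\Lambda^*(-i)$ has no cohomology, because $i$ is a sum of two entries of $(6,3,2,1,0)$. By the Koszul complex of $Z\subset\Sigma$, the kernel of $\Sym^2I\to H^0(Z,\Sym^2\Lambda^*)$ is $\mathbb Cq$.

\emph{Step 3: $Z$ and $D=C\cap Z$ are general.} Choose parametrizations of $A$ and $A'$. Then $(Z,D)$ is described by a subscheme of length eight in $\PP^1\times\PP^1$ and an effective Cartier divisor of bidegree $(2,2)$ on the glued curve. These data form a space of dimension $16+4=20$. The part where $Z$ is nodal and $D$ consists of four distinct smooth points is irreducible, and its complement has smaller dimension.

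The embedded surfaces $X\subset\Sigma$ with these parametrizations depend on at least $17+45+6=68$ parameters. If $(Z,D)$ is fixed, then the embedding of $Z$ depends on at most $45$ parameters by Step 2. The curve $C\supset D$ then depends on at most $h^0(N_{C/\Sigma}(-D))=3$ parameters by \eqref{eq:normal}, and $X$ is cut out by the span of $Z\cup C$. Since $68-48=20$, the pairs $(Z,D)$ that occur are dense in the irreducible part.

\emph{Step 4: the parametrization.} Choose ten points on each of two copies of $\PP^1$ and glue eight pairs. This defines a curve $Z$ with four marked points $p_i$ over a rational function field. By Steps 2 and 3, we can construct $I$, $q$ and $\Lambda$ over this field. The form $q$ is split because $\Lambda_{p_1}$ is a rational Lagrangian. We therefore obtain an embedding of $Z$ in the fixed variety $\Sigma$.

By Step 1 the marked points determine $W$, and hence they determine points $(x_i,t_i)\in\PP^3\times\PP^1$. The curves of bidegree $(3,1)$ through them are
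$$C_\lambda:\quad t\mapsto\Big(\sum_{i=1}^4\lambda_ix_i\prod_{j\ne i}(t-t_j),\ t\Big),\qquad\lambda\in(\mathbb C^\times)^4.$$
Intersecting $\Sigma$ with the span of $Z\cup C_\lambda$ gives a family over a rational base that contains the very general $X$. Its smooth members form a complete family.
\end{proof}

\subsection{Discriminant $288$}

The lattice $S=S_{12,1,1}$ has the basis $H=(12,3,1)$, $A_1=(0,-1,0)$, $A_2=(12,5,2)$. In this subsection the symbols $A_i$ denote classes of curves. We enlarge $S$ to a lattice $L$ with basis $H,A_1,A_2,c,c'$, and we compare it with a lattice $L_0$ with basis $H_0,C_5,C_3,C_2,C_1$. Their Gram matrices are
$$L=\begin{psmallmatrix}6&6&6&2&2\\6&-2&10&5&-1\\6&10&-2&1&4\\2&5&1&-2&2\\2&-1&4&2&-2\end{psmallmatrix},\qquad
L_0=\begin{psmallmatrix}6&5&3&2&1\\5&-2&4&2&1\\3&4&-2&1&0\\2&2&1&-2&0\\1&1&0&0&-2\end{psmallmatrix}.$$

\begin{lemma}\label{lem:iso}
The lattices $L$ and $L_0$ are isometric.
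\end{lemma}
\begin{proof}
Both are even, of signature $(1,4)$ and determinant $630=2\cdot3^2\cdot5\cdot7$. Deleting $A_1$ from the first basis leaves a minor equal to $-208$, and deleting $C_1$ from the second leaves $-307$. The product $208\cdot307$ is congruent to $1,1,2$ modulo $3,5,7$, so it is a nonzero square in each case. Hence the lattices are isometric over $\ZZ_3$, $\ZZ_5$ and $\ZZ_7$, and their discriminant groups are cyclic. The $2$-parts of the discriminant forms are $\la{\pm\frac12}$, and the signs agree by Milgram's formula. The uniqueness theorem quoted in Section 2.1 applies.
\end{proof}

\begin{prop}\label{prop:630}
There is a complete family of $L_0$-polarized K3 surfaces over a unirational base.
\end{prop}
\begin{proof}
Let $\Pic(X)=L_0$ with $H_0$ nef, and measure degrees by $H_0$. For $x=\sum x_dC_d$ the function in \eqref{eq:norm} satisfies
\begin{align*}
6N(x)={}&25x_5^2+9x_3^2+12x_2^2+7x_1^2+9(x_5-x_3)^2+2(x_5-x_2)^2\\&+(x_5-x_1)^2+3(x_3+x_1)^2+2(x_2+x_1)^2.
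\end{align*}
This is at most $21$ only for $x=0,\pm C_1,\pm C_2,\pm C_3$. So the nonzero classes with $v^2\ge-2$ and $0\le\deg v\le3$ are $C_1$, $C_2$, $C_3$ and $H_0-C_3$. Thus $X$ is a cubic section of a smooth quadric $Q\subset\PP^4$. By Lemma \ref{lem:basic}(i), $C_d$ is a smooth rational curve of degree $d$. The quintic spans $\PP^4$, since the class $H_0-C_5$ has degree one and is not $C_1$.

Let $Z=C_5+C_3+C_2+C_1$. The class $D=3H_0-Z$ has degree $7$ and square $-4$. Its products with $C_1,C_2,C_3,H_0-C_3$ are $4,5,6,1$. If $D$ were effective, it would contain a smooth rational curve $C$ with $C\cdot D<0$, necessarily of degree at least four. Then $E=D-C$ would be effective of degree at most three, so $E^2\le0$ and $D\cdot E\ge0$. This gives $C^2=(D-E)^2\le-4$, which is absurd. Therefore $H^1(X,D)=0$, and $H^0(Q,\cO(3))\to H^0(Z,\cO(3))$ is surjective.

Order the components as $C_3,C_5,C_2,C_1$. Each meets the union of the earlier ones in a scheme of length $m=0,4,3,1$ respectively. We claim that $T_Q\otimes\cO_{\PP^1}(-m)$ has no $H^1$ on each component.
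\begin{itemize}
\item On $C_3$ and $C_1$ this holds because $T_Q$ is globally generated.
\item On the conic we have $T_Q=\cO(2)^3$.
\item On $C_5$ the bundle $\Omega_{\PP^4}(H_0)$ has degree $-5$ and no sections, so it is $\cO(-2)\oplus\cO(-1)^3$. Hence $T_Q\cong\Omega_Q(2H_0)$ is a quotient of $\cO(3)\oplus\cO(4)^3$.
\end{itemize}
It follows that $H^1(Z,T_Q)=0$ and that $H^0(Z,T_Q)\to H^0(C_3,T_Q)$ is surjective. In the same way $H^1(Z,\cO(3))=0$. So the deformation of Lemma \ref{lem:nodal} can be carried out inside $Q$, we can move $C_3$ to a general twisted cubic, and $X$ deforms along with $Z$. We may now assume that $Z$ is nodal and that the span of $C_3$ meets $Q$ in a smooth surface.

The space of maps $\PP^1\to Q$ of degree five is irreducible and rational \cite{KP}. Starting from such a curve $C_5$, we make the following choices.
\begin{enumerate}
\item A point $p\in C_5$, a line $l\subset Q$, and a hyperplane $\Pi$ containing $p$ and $l$.
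\item A curve $C_3$ in the system $|H_0+l|$ on the quadric surface $Q\cap\Pi$ that contains the divisor $C_5\cap\Pi-p$ of degree four.
\item Two points of $C_5$ and one of $C_3$. Their plane cuts out the conic $C_2$.
\item A point of $C_5$ and a line $C_1\subset Q$ through it.
\item A cubic section of $Q$ containing the four curves.
\end{enumerate}
Four points on a smooth twisted cubic impose independent conditions in step (2), because the cubic has self-intersection four on $Q\cap\Pi$. The conditions in step (5) are independent at our configuration by the surjectivity above. So this configuration lies in an open subset of a tower of projective bundles over a rational variety. As in Theorem \ref{th:crit}, all small $L_0$-polarized deformations of $X$ also arise in this way. The smooth members therefore form a complete family.
\end{proof}

The last step uses the idea behind Enriques' criterion for conic bundles: the lines through the points of a unirational variety sweep out a unirational variety.

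\begin{theorem}\label{th:288}
The space $\cM_S$ is unirational for $S=U(12)\oplus A_1$.
\end{theorem}
\begin{proof}
Let $\Pic(X)=L$ with $H$ nef, and measure degrees by $H$. For $x=x_1A_1+x_2A_2+kc+k'c'$ we have
$$N(x)=8(u_1^2-u_1u_2+u_2^2)+\tfrac12(3k^2-kk'+3k'^2),\qquad u_1=x_1+\tfrac{4k'-5k}{12},\quad u_2=x_2-\tfrac{k+k'}{12}.$$
The nonzero solutions of $N(x)\le\frac72$ are $\pm c$, $\pm c'$ and $\pm(c+c')$, and they all have $N(x)=\frac83$. So $X$ is a cubic section of a smooth quadric $Q$. Its only curves of degree at most three are the conics $c$, $c'$ and $c''=H-c-c'$.

Put $A_3=3H-A_1-A_2$ and $A_i^*=2H-A_i$. These six classes are roots of degree six, and
$$A_1+A_2+A_3=A_1^*+A_2^*+A_3^*=3H.$$
The products of $c,c',c''$ with $(A_1,A_2,A_3)$ are $(5,1,0)$, $(-1,4,3)$ and $(2,1,3)$. By Lemma \ref{lem:basic}(i), the classes $A_2,A_3,A_2^*,A_3^*$ are smooth rational curves, while
$$A_1^*=c+r,\qquad A_1=c'+r'$$
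for smooth rational quartics $r$ and $r'$. The curve $A_1+A_1^*$ is cut out on $X$ by a quadric section $Y\subset Q$. The surface $Y$ is irreducible: otherwise $r$ would lie in a hyperplane, whereas $H-r$ has degree two and square $-4$.

\emph{The first pencil.} The curve $A_1+A_2+A_3$ is the base locus of a pencil $X_t$ of cubic sections of $Q$, with $X_0=X$. Its smooth members are $S$-polarized and contain $c'$ and $r'$. We claim that the class $c$ does not stay algebraic on $X_t$.

If it did, then $c$ and $r$ would deform to curves $c_t,r_t\subset X_t$, and $Y\cap X_t=A_1+c_t+r_t$ for all small $t$. Away from the base locus, the general fibre of the rational map $Y\dashrightarrow\PP^1$ defined by the pencil would then have components of degrees two and four. But $Y$ is irreducible, so the components of the general fibre are permuted transitively by monodromy and have equal degrees. This proves the claim.

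By Lemma \ref{lem:iso} and Proposition \ref{prop:630}, there is a complete family of $L$-polarized surfaces over a unirational base $B_0$. We adjust the marking by a sign and by reflections so that $H$ is nef on the very general member, and we take $X$ to be such a member. After shrinking $B_0$, all of the rigid curves above are defined over it, and so is $H=c+c'+c''$. The pencils give a family of $S$-polarized surfaces over an open subset $B_1\subset B_0\times\PP^1$.

The image of $B_0$ in $\cM_S$ has dimension $15$. Since $\Pic(X)=L$, the preimage of its closure in the period domain coincides near $X$ with the locus where $c$ and $c'$ are algebraic. By the claim, the image of $B_1$ leaves this locus. It therefore has dimension $16$, and it is dense in the divisor where $c'$ is algebraic.

\emph{The second pencil.} On a general member of the family over $B_1$, each class $A_i^*$ has a unique effective representative. The pencils with base locus $A_1^*+A_2^*+A_3^*$ give a family of $S$-polarized surfaces over an open subset $B_2\subset B_1\times\PP^1$.

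Take a very general member of $B_1$ close to $X$. It has Picard number four. By continuity its surface $Y$ is irreducible, its curve $A_1^*$ is reduced, and neither $c'$ nor $r'$ lies in the new base locus. The argument above, with $A_1$ and $A_1^*$ exchanged, shows that $c'$ does not stay algebraic in the new pencil. The image of $B_2$ thus has dimension $17=\dim\cM_S$, and $B_2$ is unirational.
\end{proof}

\begin{remark}
Most of these parametrizations are not birational, and the maps in Lemma \ref{lem:over} usually have degree greater than one. We do not know whether all $118$ spaces are rational.
\end{remark}

\end{document}
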